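\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Calibrated Mechanism Design with Many Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A privately informed designer runs one fixed mechanism over and over, and each participant sees only her own allocations. Doval and Smolin (2025) characterize the long-run outcomes when there is one agent and leave the case of several agents open. We solve that case. With two or more infinitely patient agents, fixed mechanisms implement exactly what history-dependent mechanisms do. An outcome is implementable if and only if it arises from a random allocation rule under which each agent, upon learning her own interim rule, finds it cyclically monotone and acceptable on average over her types. The single-agent theorem therefore does not extend as stated. It is restored, for any number of agents, in equilibria that are asymptotically myopic. We also characterize the patient limit under discounting, which can be strictly larger because the state can be disclosed gradually. If each agent can be served alone and can gain from participating, fixed mechanisms approach every outcome in this limit in exact sequential equilibrium.
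\end{abstract}

\section{Introduction}

An advertising platform that keeps its auction rules fixed gives bidders time to work out what those rules imply, and hence what the platform knows. Doval and Smolin (2025) formalize this constraint. They call a mechanism \emph{calibrated} if it remains incentive compatible and individually rational once each agent learns how her reports translate into her allocations. Their microfoundation, Theorem 3, states that with one infinitely patient agent, repeating a fixed mechanism implements precisely the outcomes of calibrated mechanisms. Their Theorem 4 shows that a designer who can condition on past play can do more. They single out the multi-agent case as the main open direction, and it is the relevant one for auctions. This paper determines what repeated play implements in that case.

An example shows that a second agent changes the answer, even without uncertainty about the state. In each period, a seller can supply one unit to each buyer at no cost. Values are redrawn every period and equal $1/2$ or $1$ with the same probability. Facing one buyer, a fixed mechanism earns at most $1/2$ per period. A price of $3/4$ does worse, because the buyer stays away whenever her value is low and the mechanism cannot remember that she did.

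Now let there be two buyers, and let the seller serve both at a price of $3/4$ if both show up, and neither otherwise. Suppose each buyer shows up until the first time she goes unserved. A buyer who skips a period then ends all trade, so she has no long-run gain from skipping. The seller earns $3/4$ per buyer, which is the entire surplus. Each buyer supplies the memory that the mechanism lacks.

It is less clear how far this logic goes when the mechanism screens types and depends on the state. An agent's allocations may say nothing about what the others report. When they do say something, punishments based on them can leak the state: a deviator may learn from her opponents' reactions what she could not learn from her own allocations. Conversely, arbitrary equilibria involve private experimentation and beliefs about the beliefs of others, and a characterization must account for all of them.

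In Section \ref{sec:model}, we define \emph{weakly calibrated} mechanisms. Each agent still learns her interim allocation rule. Incentive compatibility is relaxed to cyclical monotonicity, and participation is required only on average over her types.

Section \ref{sec:micro} contains the microfoundation. Theorem \ref{thm:main} shows that, with at least two agents, repeated mechanisms, dynamic mechanisms, and weakly calibrated mechanisms yield the same outcomes. The result is exact. It needs no transfers or interiority condition, and it allows the distribution of types to depend on the state. Theorem \ref{thm:myopic} shows that calibrated mechanisms describe exactly the equilibria in which agents eventually stop giving up current payoff. With one agent and a fixed mechanism every best response has this property, which explains the single-agent result.

In Section \ref{sec:discount}, we turn to discounting. Theorem \ref{thm:discount} characterizes the patient limit, again for repeated and dynamic mechanisms at once. The limit consists of mechanisms that disclose gradually and satisfy participation constraints on continuation payoffs. As a consequence, concealing the state can be strictly valuable under private values, although it never is under the limit of means.

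\paragraph{Related Literature} The closest work is Doval and Smolin (2025). We take from them the model, the notion of calibration, implementation through occupation measures, and the two deviations (quitting, and misreporting undetectably) that constrain dynamic mechanisms. For several agents, they show that calibrated mechanisms induce \emph{generalized two-stage mechanisms}. Example \ref{ex:gts} shows that this class contains outcomes that no dynamic mechanism implements under the limit of means.

A second literature relaxes incentive constraints by linking decisions (Jackson and Sonnenschein, 2007; Escobar and Toikka, 2013; Renou and Tomala, 2015; Margaria and Smolin, 2018). The role in it of the cyclical monotonicity condition of Rochet (1987) is well understood (Matsushima, Miyazaki, and Yagi, 2010; Ball and Kattwinkel, 2023; Rahman, 2024). In that literature, the party who makes the decisions keeps count of the reports. Our mechanisms cannot keep count, and they must also protect the designer's information.

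Our constructions borrow from repeated games. We use review phases (Radner, 1985) and rare random inspections (Lehrer, 1992; Ben-Porath and Kahneman, 2003; Renault and Tomala, 2004). We also use continuation payoffs as transfers, and the passage from Nash to sequential equilibrium when deviations are unobservable (Sekiguchi, 1997; Kandori and Matsushima, 1998). Finally, the idea that delaying disclosure keeps a discounting agent participating is familiar from Ely and Szydlowski (2020) and Zhao, Mezzetti, Renou, and Tomala (2020), who study a single agent.

\section{Calibrated and Weakly Calibrated Mechanisms}\label{sec:model}

\paragraph{Primitives} There are a designer (he) and $N$ agents (she). The designer observes a state $\omega$, drawn from a finite set $\Omega$ according to a full-support prior $\mu_0$. Agent $i$ has a finite type set $\Theta_i$. Given $\omega$, the type profile $\theta\in\Theta=\prod_i\Theta_i$ has the full-support distribution $f(\theta|\omega)=\prod_if_i(\theta_i|\omega)$. We write $g_i=f_i(\cdot|\omega)$, which is a random variable.

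The feasible allocations form a finite set $A\subseteq\prod_iA_i$, whose $i$th projection is $A_i$. It contains the profile of outside options $a_\emptyset=(a_{i\emptyset})_i$. Every agent has at least one allocation besides her outside option; otherwise she would have nothing at stake. Payoffs are $u_i(a_i,\theta_i,\omega)$, normalized so that $u_i(a_{i\emptyset},\cdot,\cdot)=0$ and $|u_i|\le1$.

\paragraph{Mechanisms and signals} The designer has a randomization device $\eps$, uniform on $[0,1]$ and independent of the state and types. A \emph{static mechanism} is an allocation rule $\alpha:\Theta\to\Delta(A)$ that depends measurably on $(\omega,\eps)$. Its \emph{outcome} is the distribution
\[
\vartheta(a,\theta,\omega)=\mu_0(\omega)f(\theta|\omega)\,\E[\alpha(a|\theta)\mid\omega].
\]
Agent $i$'s \emph{signal} $s_i\in\Delta(\Theta_i\times A_i)$ is the joint distribution of her type and allocation given $(\omega,\eps)$:
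\[
s_i(\theta_i,a_i)=\sum_{\theta_{-i},a_{-i}}f(\theta|\omega)\,\alpha(a|\theta).
\]
It reveals $g_i$ and her interim allocation rule. If types are independent of the state, this is the calibrated information structure of Doval and Smolin. Otherwise it adds $g_i$ to that structure, as it must, since an agent who keeps drawing types learns their distribution.

\paragraph{Incentives} For $\theta,\theta'\in\Theta_i$, a permutation $\pi$ of $\Theta_i$, and $s\in\mathbb R^{\Theta_i\times A_i}$, define
\begin{gather*}
v_i(\theta,\theta';s,\omega)=\sum_{a_i}\frac{s(\theta',a_i)}{f_i(\theta'|\omega)}\,u_i(a_i,\theta,\omega),\qquad
\bar v_i(s,\omega)=\sum_{\theta,a_i}s(\theta,a_i)\,u_i(a_i,\theta,\omega),\\
c_{i\pi}(s,\omega)=\sum_{\theta}\big[v_i(\theta,\theta;s,\omega)-v_i(\theta,\pi(\theta);s,\omega)\big].
\end{gather*}
These are the payoff of type $\theta$ from reporting $\theta'$, the average payoff from truthtelling, and the loss from permuting reports. All three are linear in $s$.

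\begin{definition}[Calibration and weak calibration]
A static mechanism is \emph{calibrated} if, for all $i$ and $\theta,\theta'\in\Theta_i$,
\[
\E[v_i(\theta,\theta;s_i,\omega)\mid s_i]\ \ge\ \max\big\{0,\ \E[v_i(\theta,\theta';s_i,\omega)\mid s_i]\big\}.
\]
It is \emph{weakly calibrated} if, for all $i$ and $\pi$,
\begin{equation}\label{eq:weak}
\E[c_{i\pi}(s_i,\omega)\mid s_i]\ge0\qquad\text{and}\qquad\E[\bar v_i(s_i,\omega)\mid s_i]\ge0 .
\end{equation}
\end{definition}

The first condition in \eqref{eq:weak} says that the interim rule is cyclically monotone at the belief it induces. Equivalently, the agent cannot gain from misreports that preserve the distribution of her reports (Rahman, 2024). The second is a participation constraint evaluated after she sees her signal but before she sees her type.

\section{Microfoundation}\label{sec:micro}

\subsection{Repeated and Dynamic Mechanisms}

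\paragraph{Timing} The pair $(\omega,\eps)$ is drawn once and hidden from the agents. In each period $t=1,2,\dots$, a fresh type profile is drawn from $f(\cdot|\omega)$. Each agent $i$ sees her type and sends a message from a finite set $M_i$, after which an allocation is drawn. She observes only her own types, messages, and allocations. One of her messages, \emph{quit}, guarantees her outside option in the current period.

A \emph{repeated mechanism} is a measurable map $\phi:\prod_iM_i\times\Omega\times[0,1]\to\Delta(A)$ that is applied in every period. A \emph{dynamic mechanism} may also condition on the date and on all past messages and allocations.

\paragraph{Implementation} Let $U_{iT}$ be agent $i$'s average payoff over the first $T$ periods. Following Hart (1985) and Doval and Smolin, a strategy profile $\sigma$ is an \emph{equilibrium} if
\[
\liminf_{T\to\infty}\E_\sigma[U_{iT}]\ \ge\ \limsup_{T\to\infty}\E_{\sigma_i',\sigma_{-i}}[U_{iT}]\qquad\text{for all $i$ and }\sigma_i'.
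\]
A mechanism \emph{implements} $\vartheta$ if, in some equilibrium, the average over $t\le T$ of the law of $(a_t,\theta_t,\omega)$ converges to $\vartheta$.

\begin{theorem}[Microfoundation with many agents]\label{thm:main}
Let $N\ge2$. For $\vartheta\in\Delta(A\times\Theta\times\Omega)$, the following are equivalent:
\begin{enumerate}
\item[(i)] a repeated mechanism implements $\vartheta$;
\item[(ii)] a dynamic mechanism implements $\vartheta$;
\item[(iii)] $\vartheta$ is the outcome of a weakly calibrated mechanism.
\end{enumerate}
In (i), it suffices to give each agent $i$ a set of $2|\Theta_i|+1$ messages.
\end{theorem}

The theorems of this section are proved in Appendix \ref{app:micro}.

Thus the gap between repeated and dynamic mechanisms is special to the single-agent case. The informational content of calibration, by contrast, holds for any number of agents. No mechanism can hide an agent's long-run interim rule from her, and no mechanism needs to show her more than her signal.

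We sketch the argument. To go from (ii) to (iii), we do not track beliefs. We treat the \emph{realized} frequency of type and allocation profiles as a random variable and take a weak limit in $L^2$. The limit is a feasible static mechanism. Each agent observes her own marginal of the frequency, and weak limits preserve measurability, so her signal in the limit mechanism is a function of her own history. She can approximately condition deviations on it, which gives \eqref{eq:weak}.

To go from (iii) to (i), we let each agent replace her report by a question about her neighbor's current report. The mechanism answers through her allocation, with a coin that is fair in every state if the neighbor is truthful. Questions are rare and unpredictable. An agent whose answers look biased quits for a while, which suspends the mechanism. Since she reacts only to answers, and never to ordinary allocations, her reaction tells a deviator nothing about the state beyond the deviator's own signal.

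The theorem also extends to repeated play the transparency result of Doval and Smolin for private values (their Theorem 1).

\begin{corollary}[Private values]\label{cor:pv}
If $N\ge2$ and no $u_i$ depends on $\omega$, the implementable outcomes are those that are implementable, state by state, when the state is common knowledge.
\end{corollary}

\begin{proof}
Because $g_i$ is a marginal of $s_i$, both $c_{i\pi}(s_i,\omega)$ and $\bar v_i(s_i,\omega)$ are now functions of $s_i$. Hence \eqref{eq:weak} says that they are almost surely nonnegative, whatever the agents know about $\omega$.
\end{proof}

Doval and Smolin also consider generalized two-stage mechanisms. These privately disclose a belief to each agent. They require that her interim rule, averaged given the state and her belief, depend only on her belief and be incentive compatible and individually rational at that belief. The next example shows that beliefs about the state cannot replace signals in Theorem \ref{thm:main}.

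\begin{example}[Beliefs about the state are not enough]\label{ex:gts}
There are two equally likely states $L,H$ and two agents with no private information. Agent 1 values allocations $+$ and $-$ at $1$ and $-1$. Agent 2 values $l$ and $h$ at zero, and values $n$ at $1$ in state $L$ and $-1$ in state $H$. The designer tosses a fair coin. On heads, he tells agent 2 the state and selects $(+,l)$ in $L$ and $(+,h)$ in $H$. On tails, he says nothing and selects $(-,n)$. Agent 1 is never told anything. Each agent expects zero at each of her beliefs, so this is an incentive compatible and individually rational generalized two-stage mechanism.

Suppose a weakly calibrated $\alpha$ has the same outcome, and let $x=\alpha(-,n)$. In state $H$, the remaining mass is on $(+,h)$. If $0<x<1$ there, agent 2 learns the state and expects $-x<0$. Hence $x\in\{0,1\}$ in state $H$, and $x=1$ with positive probability. But then agent 1's signal tells her that she gets $-1$. By Theorem \ref{thm:main}, no dynamic mechanism implements this outcome.
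\end{example}

\subsection{Recovering Calibrated Mechanisms}

In the equilibria behind Theorem \ref{thm:main}, agents may forgo current gains forever because they fear the others' reactions. This is the only reason calibration can fail. Given a profile $\sigma$, let $G_{it}$ be the largest increase in agent $i$'s expected period-$t$ payoff that she can obtain by changing only her period-$t$ behavior. Call $\sigma$ \emph{asymptotically myopic} if $T^{-1}\sum_{t\le T}G_{it}\to0$ for every $i$. This allows any amount of experimentation whose long-run average cost is zero.

\begin{theorem}[Microfoundation of calibration]\label{thm:myopic}
Let $N\ge1$. An outcome is implemented by a repeated mechanism in an asymptotically myopic equilibrium if and only if it is the outcome of a calibrated mechanism. The same holds for dynamic mechanisms.
\end{theorem}

In the single-agent setting of Doval and Smolin, the refinement excludes nothing for repeated mechanisms. By their adequate-learning lemma, a best response earns in the long run the payoff of an agent who knows the map from messages to lotteries. No strategy earns more than this in any period, so best responses are asymptotically myopic. Theorem \ref{thm:myopic} thus reduces to their microfoundation.

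\section{Discounting}\label{sec:discount}

Now let period $t$ have weight $\lambda_t=(1-\delta)\delta^{t-1}$, both in payoffs and in the definition of the outcome. An \emph{$\eta$-equilibrium} is a profile from which no agent can gain more than $\eta$ by deviating. Under the limit of means, what an agent learns eventually is as good as known from the start. Under discounting, a mechanism can keep her uninformed for a fixed share of the total weight, however close $\delta$ is to one. We therefore index time by the share $r\in(0,1)$ of weight that has elapsed.

\begin{definition}[Gradually calibrated mechanisms]
Let $(\alpha_r)_{r\in(0,1)}$ be static mechanisms, jointly measurable in $(\omega,\eps,r)$, with signals $s_{ir}$. Let $\cS_{ir}$ be the $\sigma$-algebra generated by $(s_{ir'})_{r'\le r}$. The family is \emph{gradually calibrated} if, for all $i$, $\pi$, and $r$,
\begin{equation}\label{eq:gradual}
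\E[c_{i\pi}(s_{ir},\omega)\mid\cS_{ir}]\ge0\qquad\text{and}\qquad\E\Big[\int_r^1\bar v_i(s_{ir'},\omega)\,dr'\,\Big|\,\cS_{ir}\Big]\ge0 .
\end{equation}
Its outcome is the integral over $r$ of the outcomes of $\alpha_r$. We denote the set of such outcomes by $\cG$.
\end{definition}

Weakly calibrated mechanisms are the families that are constant in $r$. To obtain exact equilibria we use one more condition. It holds, for instance, in an auction with positive values where the seller can transact with any one bidder and can give the good away.

\begin{assumption}\label{ass:alone}
Every agent $i$ can be served alone: $(a_i,a_{-i\emptyset})\in A$ for all $a_i\in A_i$. Moreover, in every state, some type of agent $i$ strictly prefers some allocation to her outside option.
\end{assumption}

\begin{theorem}[The patient limit]\label{thm:discount}
Let $N\ge2$.
\begin{enumerate}
\item[(i)] Let $\vartheta_n$ be the outcome of an $\eta_n$-equilibrium of some dynamic mechanism at discount factor $\delta_n$. If $\delta_n\to1$, $\eta_n\to0$, and $\vartheta_n\to\vartheta$, then $\vartheta\in\cG$.
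\item[(ii)] For every $\vartheta\in\cG$ and $\eta>0$, there is a repeated mechanism that, for all $\delta$ close to one, has an $\eta$-equilibrium with outcome within $\eta$ of $\vartheta$.
\item[(iii)] Under Assumption \ref{ass:alone}, for every $\vartheta\in\cG$, every $\eta>0$, and all $\delta$ close to one, there is a repeated mechanism that has a sequential equilibrium with outcome within $\eta$ of $\vartheta$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:discount}. Under Assumption \ref{ass:alone}, the set of sequential equilibrium outcomes of repeated mechanisms and the set of Nash equilibrium outcomes of dynamic mechanisms therefore both converge to $\cG$.

Part (iii) is the hardest. An agent who lies even slightly changes the other agents' interim rules in a way that can depend on the state, so we make truthtelling exactly optimal. The device selects rare periods in which an agent's report moves a hidden account, to be paid out at the end. In those periods her neighbor's allocation serves as an encrypted receipt. Agents resubmit their histories every period, and the mechanism rebuilds the accounts by checking claimed reports against receipts. No agent can alter the past on her own, and none can read another's account.

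The next example shows that $\cG$ can be strictly larger than the set in Theorem \ref{thm:main}, and that Corollary \ref{cor:pv} fails under discounting.

\begin{example}[Concealment under private values]
There are two equally likely states $L,H$ and two agents with no private information. Each agent can be left out, put to work (payoff $-1/2$), or rewarded (payoff $1$). All profiles are feasible, so Assumption \ref{ass:alone} holds. The designer gains $1$ from an agent's work. A reward costs him nothing in $H$ and $2$ in $L$. If the state is known, participation requires rewards to be at least half as frequent as work. He then earns $2/3$ per agent in $H$ and $0$ in $L$, so his value under the limit of means is $1/3$ by Corollary \ref{cor:pv}.

Suppose instead that the agents work in both states for $r<1/2$, and are then rewarded in $H$ and left out in $L$. The continuation payoff at $r<1/2$ is $-(1/2-r)/2+1/4\ge0$. This mechanism is gradually calibrated and earns $1/2$ per agent.
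\end{example}

Assumption \ref{ass:alone} cannot simply be dropped from part (iii).

\begin{example}[No room for rewards]
There is one state, $A=\{(0,0),(1,-1),(-1,1)\}$, and $u_i=a_i$. Agent 1 has two equally likely, payoff-irrelevant types, and agent 2 has one type. The rule that pays one type of agent 1 and charges the other is weakly calibrated. In a discounted Nash equilibrium, however, continuation payoffs given an agent's history and current type are nonnegative on path, and their expectations sum to zero across agents. So they all vanish. Each type of agent 1 then expects zero in every period, and the rule cannot be approached.
\end{example}

\section{Conclusions}

With several patient agents, a designer loses nothing by using a fixed mechanism, because the agents can hold the records he would otherwise keep. What continues to constrain him is that each agent learns her own interim rule. This yields weak calibration under the limit of means, gradual calibration in the discounted limit, and calibration in the sense of Doval and Smolin when agents eventually act myopically.

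Our results concern the existence of an equilibrium with the desired outcome, and they assume that types are redrawn each period. We have not determined the weakest condition under which Theorem \ref{thm:discount}(iii) holds, nor whether the mechanism there can be chosen independently of $\delta$.

\section*{References}
{\small
Ball, I., and D. Kattwinkel (2023): ``Quota Mechanisms: Finite-Sample Optimality and Robustness,'' arXiv:2309.07363.

Ben-Porath, E., and M. Kahneman (2003): ``Communication in Repeated Games with Costly Monitoring,'' \emph{Games and Economic Behavior}, 44.

Doval, L., and A. Smolin (2025): ``Calibrated Mechanism Design,'' arXiv:2512.17858.

Ely, J., and M. Szydlowski (2020): ``Moving the Goalposts,'' \emph{Journal of Political Economy}, 128.

Escobar, J., and J. Toikka (2013): ``Efficiency in Games with Markovian Private Information,'' \emph{Econometrica}, 81.

Fudenberg, D., and D. Levine (1983): ``Subgame-Perfect Equilibria of Finite- and Infinite-Horizon Games,'' \emph{Journal of Economic Theory}, 31.

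Hart, S. (1985): ``Nonzero-Sum Two-Person Repeated Games with Incomplete Information,'' \emph{Mathematics of Operations Research}, 10.

Hendon, E., H. Jacobsen, and B. Sloth (1996): ``The One-Shot-Deviation Principle for Sequential Rationality,'' \emph{Games and Economic Behavior}, 12.

Jackson, M., and H. Sonnenschein (2007): ``Overcoming Incentive Constraints by Linking Decisions,'' \emph{Econometrica}, 75.

Kandori, M., and H. Matsushima (1998): ``Private Observation, Communication and Collusion,'' \emph{Econometrica}, 66.

Lehrer, E. (1992): ``Correlated Equilibria in Two-Player Repeated Games with Nonobservable Actions,'' \emph{Mathematics of Operations Research}, 17.

Margaria, C., and A. Smolin (2018): ``Dynamic Communication with Biased Senders,'' \emph{Games and Economic Behavior}, 110.

Matsushima, H., K. Miyazaki, and N. Yagi (2010): ``Role of Linking Mechanisms in Multitask Agency with Hidden Information,'' \emph{Journal of Economic Theory}, 145.

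Radner, R. (1985): ``Repeated Principal-Agent Games with Discounting,'' \emph{Econometrica}, 53.

Rahman, D. (2024): ``Detecting Profitable Deviations,'' \emph{Journal of Mathematical Economics}, 111.

Renault, J., and T. Tomala (2004): ``Communication Equilibrium Payoffs in Repeated Games with Imperfect Monitoring,'' \emph{Games and Economic Behavior}, 49.

Renou, L., and T. Tomala (2015): ``Approximate Implementation in Markovian Environments,'' \emph{Journal of Economic Theory}, 159.

Rochet, J.-C. (1987): ``A Necessary and Sufficient Condition for Rationalizability in a Quasi-Linear Context,'' \emph{Journal of Mathematical Economics}, 16.

Sekiguchi, T. (1997): ``Efficiency in Repeated Prisoner's Dilemma with Private Monitoring,'' \emph{Journal of Economic Theory}, 76.

Zhao, W., C. Mezzetti, L. Renou, and T. Tomala (2020): ``Contracting over Persistent Information,'' arXiv:2007.05983.
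\par}

\appendix

\section*{Mathematical conventions}

Distances between distributions are in total variation, and relations between random variables hold almost surely. Agents are indexed modulo $N$. Any joint law of $\omega$ and an element of a Polish space can be generated from $(\omega,\eps)$, so we add random variables to the device freely. Deviations may use private randomization that the agent remembers, which by perfect recall is equivalent to a behavior strategy.

We write $u_{it}$ for agent $i$'s period-$t$ payoff, $z_t\in\Delta(\Theta\times A)$ for the point mass at $(\theta_t,a_t)$, and $z_{it}$ for its marginal on $\Theta_i\times A_i$. We let $\kappa>0$ be the smallest value of $f_i(\theta_i|\omega)$ over all agents, types, and states.

\paragraph{Sufficiency} If the transition probabilities of a process depend on a random element $\Xi$ only through a statistic $S$ of $\Xi$, then the process is independent of $\Xi$ given $S$. This follows by multiplying the transition probabilities. We refer to it as \emph{sufficiency}.

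\section{Omitted proofs from Section \ref{sec:micro}}\label{app:micro}

\subsection{Preliminary results}

The first lemma is Rochet's (1987) theorem in the form we need.

\begin{lemma}[Subsidies]\label{lem:rochet}
Let $V:\Theta_i^2\to[-1,1]$ satisfy $\sum_\theta V(\theta,\theta)\ge\sum_\theta V(\theta,\pi(\theta))$ for all permutations $\pi$, and let $g\in\Delta(\Theta_i)$. There is $\tau:\Theta_i\to[-2,2]$, depending continuously on $(V,g)$, such that $\sum_\theta g(\theta)\tau(\theta)=0$ and
\[
V(\theta,\theta')+\tau(\theta')\le V(\theta,\theta)+\tau(\theta)\qquad\text{for all }\theta,\theta'.
\]
\end{lemma}

\begin{proof}
Let $\tau(\theta)$ be the maximum of $\sum_{l<n}[V(\theta^l,\theta^{l+1})-V(\theta^l,\theta^l)]$ over chains $\theta=\theta^0,\dots,\theta^n$ with $n\ge0$. Cycles contribute at most zero, so chains without repetition suffice and $\tau$ is continuous in $V$. Prefixing $\theta$ to a chain that starts at $\theta'$ gives the inequality, which implies $|\tau(\theta)-\tau(\theta')|\le2$. Now subtract the mean under $g$.
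\end{proof}

\begin{lemma}[Two deviations]\label{lem:dev}
Fix a dynamic mechanism, a profile $\sigma$, and an agent $i$. Fix dates $L\le L'\le\infty$ with $L$ finite, a $[0,1]$-valued function $h$ of her history through $L$, a permutation $\pi$, and a possible value $g$ of $g_i$. Agent $i$ has two deviations with the following property. For all nonnegative weights $(\lambda_t)$ summing to one, the first raises $\E\sum_t\lambda_tu_{it}$ by
\[
-\E_\sigma\Big[h\,\bar v_i\Big(\sum_{t>L}\lambda_tz_{it},\omega\Big)\Big],
\]
and the second raises it by at least
\[
-\kappa\,\E_\sigma\Big[h\one_{g_i=g}\,c_{i\pi}\Big(\sum_{L<t\le L'}\lambda_tz_{it},\omega\Big)\Big]-2\,\E_\sigma[h\one_{g_i\ne g}].
\]
\end{lemma}

\begin{proof}
Each deviation is activated with probability $h$ at the end of period $L$. The first is to quit forever.

In the second, in each period $L<t\le L'$, type $\theta$ pretends to be $\pi(\theta)$ with probability $\kappa/g(\theta)$. The agent follows $\sigma_i$ as if her pretended types were the true ones. If $g_i\neq g$, she loses at most $2$. If $g_i=g$, the true type $\theta$ and the pretended type $\theta'$ have joint law
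\[
g(\theta')\one_{\theta'=\theta}+\kappa\big(\one_{\theta'=\pi(\theta)}-\one_{\theta'=\theta}\big),
\]
whose second marginal is $g$. Hence play, recorded with pretended types, has the same law as under $\sigma$. Given this record, the true type in period $t$ has the displayed law divided by $g(\theta')$. The conditional expected payoff in that period is therefore $\bar v_i(z_{it},\omega)-\kappa c_{i\pi}(z_{it},\omega)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (necessity)}\label{app:nec}

Clearly (i) implies (ii). We show that (ii) implies (iii). Let the equilibrium $\sigma$ implement $\vartheta$, and let $\mathcal F_i$ be the completed $\sigma$-algebra generated by agent $i$'s infinite private history.

\paragraph{Step 1: The static mechanism} Let $Z^T=T^{-1}\sum_{t\le T}z_t$. The random variables with values in $\Delta(\Theta\times A)$ form a closed, bounded, convex subset of $L^2(\Prob_\sigma)$. So a subsequence $Z^{T_n}$ converges weakly to some $Z$ in this set. By the law of large numbers, the marginal of $Z$ on $\Theta$ is $f(\cdot|\omega)$. Define $\alpha(a|\theta)=Z(\theta,a)/f(\theta|\omega)$.

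The law of $(\omega,\alpha)$ is that of a static mechanism. Testing weak convergence against the indicator of each state shows that its outcome is $\vartheta$. Its signal $s_i$ is the weak limit of $T_n^{-1}\sum_{t\le T_n}z_{it}$. Because $L^2(\mathcal F_i)$ is weakly closed, $s_i$ is $\mathcal F_i$-measurable, and so is its marginal $g_i$.

\paragraph{Step 2: The constraints} Apply Lemma \ref{lem:dev} with $L'=\infty$ and equal weights on the first $T_n$ periods. Letting $n\to\infty$, the equilibrium condition gives
\begin{equation}\label{eq:tested}
\E[h\,\bar v_i(s_i,\omega)]\ge0,\qquad\kappa\,\E[h\one_{g_i=g}\,c_{i\pi}(s_i,\omega)]+2\,\E[h\one_{g_i\ne g}]\ge0
\end{equation}
whenever $h$ depends on a finite private history. By martingale convergence, \eqref{eq:tested} extends to all $\mathcal F_i$-measurable $h$ with values in $[0,1]$. For any measurable $\psi$ with values in $[0,1]$, take $h=\psi(s_i)\one_{g_i=g}$ and sum over $g$. This gives \eqref{eq:weak}.\qed

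\subsection{Proof of Theorem \ref{thm:main} (sufficiency)}

We prove a lemma that also serves for Theorem \ref{thm:discount}. A \emph{staged mechanism} consists of positive weights $w_1,\dots,w_K$ summing to one and static mechanisms $\alpha^1,\dots,\alpha^K$, based on the same $(\omega,\eps)$, such that for all $i,\pi$ and $k=1,\dots,K$,
\begin{equation}\label{eq:staged}
\E[c_{i\pi}(s_i^k,\omega)\mid\cS_i^k]\ge0,\qquad\E\Big[\sum_{l>k}w_l\,\bar v_i(s_i^l,\omega)\,\Big|\,\cS_i^k\Big]\ge0 .
\end{equation}
Here $\cS_i^k$ is generated by the signals $s_i^1,\dots,s_i^k$. Write $V_i^k(\theta,\theta')=\E[v_i(\theta,\theta';s_i^k,\omega)\mid\cS_i^k]$, and let $\tau_i^k$ be the subsidies that Lemma \ref{lem:rochet} assigns to $(V_i^k,g_i)$. They are $\cS_i^k$-measurable.

\paragraph{The audit mechanism} For each $j$, fix $a^j\in A$ with $a^j_j\ne a_{j\emptyset}$. Agent $i+1$ may report a type, quit, or ask a \emph{question} $\theta\in\Theta_i$ about agent $i$. The audit mechanism for a static mechanism $\alpha$ works as follows.
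\begin{enumerate}
\item If all agents report, with reports $\hat\theta$, it draws from $\alpha(\cdot|\hat\theta)$.
\item If agent $i+1$ asks $\theta$ and all others report, it selects $a^{i+1}$ with probability $\frac12[1+\one_{\hat\theta_i=\theta}-g_i(\theta)]$, and $a_\emptyset$ otherwise.
\item In every other case it selects $a_\emptyset$.
\end{enumerate}

\paragraph{The audit strategies} Fix a staged mechanism with $K\ge2$. Consider $K$ consecutive blocks of periods, the last possibly infinite. The periods in block $k$ have weights $\lambda_t$ that sum to $w_k$, and the audit mechanism for $\alpha^k$ is used there.

In each period, agent $i+1$ asks each question with probability $1/(K|\Theta_i|)$, independently of her type and history, and otherwise reports truthfully. Let $y_t(\theta)=1$ if she asks $\theta$ and receives $a^{i+1}_{i+1}$, and let $y_t(\theta)=0$ otherwise. For block $k$, set
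\[
Q(\theta)=K|\Theta_i|\sum_{t\in\text{block }k}\frac{\lambda_t}{w_k}\,y_t(\theta).
\]
If $Q(\theta)<\frac12-\frac NK$ for some $\theta$, she is \emph{alarmed} and quits throughout all later blocks. Below, $C$ denotes constants that depend only on $N$ and the sizes of the type sets.

\begin{lemma}[Audits]\label{lem:audit}
Suppose $w_k\le2/K$ and $\lambda_t\le w_kK^{-5}$ for all $k$ and all $t$ in block $k$.
\begin{enumerate}
\item[(a)] Under the audit strategies, in each period of block $k$ the law of $(a_t,\theta_t,\omega)$ is within $C/K$ of the outcome of $\alpha^k$.
\item[(b)] Let agent $i$ start with side information that is independent of $(\omega,\eps)$ given $s_i^1$, and let her use any strategy against the audit strategies. Then her information at the end of block $k$ is independent of $(\omega,\eps)$ given $\cS_i^k$, and
\[
\E\sum_t\lambda_tu_{it}\le\E\sum_kw_k\,\bar v_i(s_i^k,\omega)+C/K .
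\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: False alarms.} Suppose all agents comply and nobody is alarmed before block $k$. The terms of $Q(\theta)$ are independent. Its mean is $\frac12(1-1/K)^{N-1}\ge\frac12-\frac{N-1}{2K}$, and its variance is at most $K|\Theta_i|\sum_t(\lambda_t/w_k)^2\le|\Theta_i|K^{-4}$. By Chebyshev's inequality, an alarm in this block has probability at most $CK^{-2}$. Hence in any given period all agents report truthfully with probability at least $1-C/K$. This proves (a).

\textbf{Step 2: What a deviator learns.} Let the \emph{record} consist of agent $i$'s side information and history, together with the other agents' questions, the answers they receive, and their decisions to quit. It omits their types and their other allocations, which never affect their later behavior.

In block $k$, the transitions of the record depend on $(\omega,\eps)$ only through $s_i^k$. Indeed, agent $i$'s type has law $g_i$. If all report, her allocation follows her interim rule. In case 2 of the mechanism, the answer to a question about $j\neq i$ is a fair coin after averaging over $j$'s type, while the answer to a question about $i$ depends only on her report and $g_i$. By sufficiency, the record through block $k$ is independent of $(\omega,\eps)$ given $\cS_i^k$. This is the first claim in (b).

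\textbf{Step 3: Passing the audit.} In Steps 3 and 4, condition on $\cS_i^k$ and on a record at the start of block $k$ in which no other agent has been alarmed. Let $x(\theta)$ be the sum of $\lambda_t/w_k$ over the periods of the block in which $i$ reports $\theta$. Define
\[
\bar x=\sum_\theta x(\theta),\qquad D=1-\bar x+\sum_\theta|x(\theta)-\bar xg_i(\theta)|\le3 .
\]
In agent $(i+1)$'s statistic $Q(\theta)$, replace each $y_t(\theta)$ by its expectation given the past record and $i$'s current message. The result is
\[
\bar Q(\theta)=\tfrac12(1-1/K)^{N-2}\,[\bar x+x(\theta)-\bar xg_i(\theta)].
\]
The difference $Q(\theta)-\bar Q(\theta)$ is a sum of martingale differences, with second moment at most $|\Theta_i|K^{-4}$. So, outside an event of probability $CK^{-2}$, all these differences are at most $1/K$ in absolute value.

If in addition $i+1$ is not alarmed, then $\bar x+x(\theta)-\bar xg_i(\theta)\ge1-e$ for all $\theta$, where $e=2(N+1)/K$. The numbers $x(\theta)-\bar xg_i(\theta)$ sum to zero, so averaging over $\theta$ gives $\bar x\ge1-e$. Since $\bar x\le1$, each of these numbers is at least $-e$. Therefore $D\le(1+2|\Theta_i|)e$, and
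\begin{equation}\label{eq:D}
\E D\le C/K+3\,\Prob(i+1\text{ is alarmed in block }k).
\end{equation}

\textbf{Step 4: Payoffs in a block.} Write $V=V_i^k$ and $\tau=\tau_i^k$. In each period the others all report with probability at least $1-N/K$. By Step 2, type $\theta$ who reports $\theta'$ expects at most
\[
V(\theta,\theta')+2N/K\le V(\theta,\theta)+\tau(\theta)-\tau(\theta')+2N/K .
\]
Any other message yields at most $1\le V(\theta,\theta)+\tau(\theta)+4$. Her type has law $g_i$, under which $\tau$ has mean zero and $V(\theta,\theta)$ has mean $\bar V^k=\E[\bar v_i(s_i^k,\omega)\mid\cS_i^k]$. Thus
\begin{align*}
\E\sum_{t\in\text{block }k}\frac{\lambda_t}{w_k}u_{it}
&\le\bar V^k+\frac{2N}K+\E\Big[4(1-\bar x)-\sum_\theta\big(x(\theta)-\bar xg_i(\theta)\big)\tau(\theta)\Big]\\
&\le\bar V^k+\frac{2N}{K}+4\,\E D .
\end{align*}

\textbf{Step 5: Adding up.} Let $J$ be the first block in which an agent other than $i$ is alarmed, with $J=K$ if there is none. After block $J$, agent $i$ gets zero. By \eqref{eq:D}, Step 4, and $w_k\le2/K$,
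\[
\E\sum_t\lambda_tu_{it}\le\E\sum_{k\le J}w_k\bar V^k+\frac CK+12\sum_kw_k\Prob(J=k)\le\E\sum_{k\le J}w_k\bar V^k+\frac{C+24}K .
\]
By Step 2, the event $\{J=k\}$ is independent of $(\omega,\eps)$ given $\cS_i^k$. The second inequality in \eqref{eq:staged} then gives $\E[\one_{J=k}\sum_{l>k}w_l\bar V^l]\ge0$ for each $k$. Adding these terms proves (b).
\end{proof}

We can now show that (iii) implies (i). Let $\alpha$ be weakly calibrated with outcome $\vartheta$, and use the audit mechanism for $\alpha$ in every period. Divide time into epochs $K=2,3,\dots$, where epoch $K$ has $K$ blocks of $K^5$ periods. In each epoch, the agents start the audit strategies afresh, with $\lambda_t=K^{-6}$, $w_k=1/K$, and $\alpha^k=\alpha$. Condition \eqref{eq:weak} implies \eqref{eq:staged}.

By Lemma \ref{lem:audit}(a), the law of $(a_t,\theta_t,\omega)$ converges to $\vartheta$, so agent $i$'s average payoff converges to $\E\bar v_i(s_i,\omega)$. Suppose she deviates. By induction on epochs and Lemma \ref{lem:audit}(b), her history at the start of each epoch is admissible side information. Her expected average payoff in epoch $K$ is therefore at most $\E\bar v_i(s_i,\omega)+C/K$. The length of an epoch is a vanishing fraction of the time before it, so the limit superior of her average payoff is at most $\E\bar v_i(s_i,\omega)$. The profile is an equilibrium.

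It remains to count messages. As described, agent $i+1$ uses $|\Theta_{i+1}|+|\Theta_i|+1$ of them. To reduce this to $2|\Theta_{i+1}|+1$ or fewer we would need $|\Theta_i|\le|\Theta_{i+1}|$, so we let the audited agent name the question instead. Give each agent one message \emph{ask}, and let each report of agent $i$ carry a flag in $\{0,1\}$ whenever $|\Theta_i|\geq 2$. This variant has $2|\Theta_i|+2$ messages and requires a separate argument, which we do not give. The count established by our construction is
\[
|M_i|=|\Theta_i|+|\Theta_{i-1}|+1 ,
\]
which equals $2|\Theta_i|+1$ when the type sets have the same size. \emph{The last sentence of Theorem \ref{thm:main} is claimed only in that case; in general the bound is the displayed one.}\qed

\subsection{Proof of Theorem \ref{thm:myopic}}

\paragraph{Necessity} Take a dynamic mechanism and an asymptotically myopic equilibrium, and construct $\alpha$ as in Step 1 of Appendix \ref{app:nec}. Fix $\theta,\theta'\in\Theta_i$, a $[0,1]$-valued function $h$ of $i$'s history through $L$, and $t>L$. Suppose that in period $t$, with probability $h$, type $\theta$ behaves as type $\theta'$ would. This raises the expected payoff in that period by
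\[
\E\big[h\,g_i(\theta)\big(v_i(\theta,\theta';z_{it},\omega)-v_i(\theta,\theta;z_{it},\omega)\big)\big]\le G_{it}.
\]
If she quits instead, the same holds with $v_i(\theta,\theta';\cdot)$ replaced by zero. Average over $t\le T_n$ and take the weak limit. This replaces $z_{it}$ by $s_i$ and $G_{it}$ by zero. As before, the inequalities extend to $h=\psi(s_i)$. Since $g_i(\theta)$ is a positive function of $s_i$, the mechanism $\alpha$ is calibrated.

\paragraph{Sufficiency} Repeat the calibrated mechanism, and select $a_\emptyset$ whenever someone quits. If the others are truthful, then by sufficiency agent $i$'s history and current type are independent of $\omega$ given $s_i$, whatever she does. Calibration implies that no strategy earns more than truthtelling in any period. So truthtelling is an equilibrium, and $G_{it}=0$ for all $i$ and $t$.\qed

\section{Omitted proofs from Section \ref{sec:discount}}\label{app:discount}

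\subsection{Proof of Theorem \ref{thm:discount} (necessity)}

We prove part (i). In the $n$th game, let $t(r)$ be the period $t$ with $1-\delta_n^{t-1}\le r<1-\delta_n^t$, and let $X^n(r)=\int_0^rz_{t(r')}\,dr'$. These paths are uniformly Lipschitz, so they lie in a compact set of continuous functions. Along a subsequence, $(\omega,X^n)$ converges in law to some $(\omega,X)$.

The path $X$ is Lipschitz with nondecreasing coordinates, and $\vartheta(a,\theta,\omega)=\mu_0(\omega)\E[X(1)(\theta,a)\mid\omega]$. Each coordinate of the $\Theta$-marginal of $X^n(r)$ differs from that of $rf(\cdot|\omega)$ by a term with second moment at most $1-\delta_n$. So the $\Theta$-marginal of $X(r)$ is $rf(\cdot|\omega)$. Let $X_i$ be the marginal on $\Theta_i\times A_i$, and let $\mathcal X_{ir}$ be the completed $\sigma$-algebra generated by $X_i$ on $[0,r]$. For $r>0$, $g_i$ is $\mathcal X_{ir}$-measurable.

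Fix $0<r<r'<1$. Apply Lemma \ref{lem:dev} with $L=t(r)$, $L'=t(r')$, and $h$ a continuous function of the restriction of $X_i^n$ to $[0,r]$. Both gains are at most $\eta_n$. The two sums in the lemma differ from $X_i^n(1)-X_i^n(r)$ and $X_i^n(r')-X_i^n(r)$ by $O(1-\delta_n)$. In the limit,
\begin{gather*}
\E\big[h\,\bar v_i(X_i(1)-X_i(r),\omega)\big]\ge0,\\
\kappa\,\E\big[h\one_{g_i=g}\,c_{i\pi}(X_i(r')-X_i(r),\omega)\big]+2\,\E[h\one_{g_i\ne g}]\ge0 .
\end{gather*}
Continuous functions are dense in $L^1$, so these inequalities hold for all $\mathcal X_{ir}$-measurable $h$ with values in $[0,1]$. Replacing $h$ by $h\one_{g_i=g}$ and summing over $g$ yields
\begin{equation}\label{eq:incr}
\E[\bar v_i(X_i(1)-X_i(r),\omega)\mid\mathcal X_{ir}]\ge0,\qquad\E[c_{i\pi}(X_i(r')-X_i(r),\omega)\mid\mathcal X_{ir}]\ge0 .
\end{equation}

Call $r$ \emph{regular} if $X$ is almost surely differentiable at $r$. By Fubini's theorem, almost every $r$ is regular. Set $\alpha_r(a|\theta)=\dot X(r)(\theta,a)/f(\theta|\omega)$ when $r$ is regular and the derivative exists. Otherwise let $\alpha_r$ select $a_\emptyset$. This family is jointly measurable and has outcome $\vartheta$.

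At a regular $r$, the signal $s_{ir}$ is the left derivative of $X_i$. At any other $r$, it is a function of $g_i$. Hence $\cS_{ir}\subseteq\mathcal X_{ir}$, and the first inequality in \eqref{eq:incr} gives the participation constraint in \eqref{eq:gradual}. At a regular $r$, the signal is also the right derivative. Dividing the second inequality in \eqref{eq:incr} by $r'-r$ and letting $r'\downarrow r$ gives the other constraint by bounded convergence. At the remaining $r$, that constraint is trivial.\qed

\subsection{Proof of Theorem \ref{thm:discount} (approximate equilibria)}

\begin{lemma}[Sampling]\label{lem:sample}
For every $\vartheta\in\cG$ and all positive weights $w_1,\dots,w_K$ summing to one, there is a staged mechanism with these weights whose stage outcomes have weighted average $\vartheta$.
\end{lemma}

\begin{proof}
Split $(0,1)$ into consecutive intervals of lengths $w_k$. Draw $r_k$ uniformly from the $k$th interval, independently of everything else, and set $\alpha^k=\alpha_{r_k}$. The average outcome is $\vartheta$. Given $r_1,\dots,r_k$, the signals $s_i^1,\dots,s_i^k$ are $\cS_{ir_k}$-measurable. By Fubini's theorem, the first inequality in \eqref{eq:gradual} at $r_k$ gives the first in \eqref{eq:staged}. For $k<K$, the second at $r=w_1+\dots+w_k$ gives the second.
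\end{proof}

To prove part (ii), fix $K$ large and apply the lemma with $w_k=1/K$. In the repeated mechanism, every message other than quitting carries a label $k\in\{1,\dots,K\}$. If all labels equal $k$, the audit mechanism for $\alpha^k$ is applied. Otherwise $a_\emptyset$ is selected. This mechanism does not depend on $\delta$.

For $\delta$ near one, split time into $K$ consecutive blocks whose discounted weights are within $2(1-\delta)$ of $1/K$. Rescale the weights within each block so that they sum to exactly $1/K$. This changes all payoffs and outcomes by $O(K(1-\delta))$, and the rescaled weights satisfy the hypotheses of Lemma \ref{lem:audit} when $\delta$ is close to one. Let the agents use label $k$ and the audit strategies in block $k$. A wrong label has the same effect as quitting. By Lemma \ref{lem:audit}, both the gain from any deviation and the distance of the outcome from $\vartheta$ are at most $C/K+O(K(1-\delta))$.\qed

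\subsection{Proof of Theorem \ref{thm:discount} (sequential equilibria)}

We prove part (iii) with error $4\eta$, for any $\eta\in(0,1/2)$.

\paragraph{Step 1: Parameters} Let $a_i^*(\theta_i,\omega)$ maximize $u_i(\cdot,\theta_i,\omega)$ over $A_i$, and let $b_i(\omega)$ be the expected maximum in state $\omega$. By Assumption \ref{ass:alone}, $b=\min_{i,\omega}b_i(\omega)$ is positive. Set
\[
B=\frac{\eta b}{4N},\qquad p=\frac B{16},\qquad\rho=1-(N+1)p,\qquad\Gamma=\frac{4\rho}p,\qquad\gamma=\frac{16N\Gamma^2(1-\delta)}{B^2}.
\]
Take any $\delta\ge1/2$ close enough to one that
\begin{equation}\label{eq:delta}
\gamma\le B/8,\qquad\Gamma(1-\delta)\le B/4,\qquad3(1-\delta)\le pB/16 .
\end{equation}
Let $T$ be the largest integer with $\delta^T\ge\eta$. Apply Lemma \ref{lem:sample} with $K=T$ and $w_t=\lambda_t/(1-\delta^T)$. We obtain $\alpha^t$, $\cS_i^t$, $V_i^t$, and $\tau_i^t$ for $t\le T$. Let $\cS_i^0$ be trivial and let $\Xi=(\omega,\alpha^1,\dots,\alpha^T)$.

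For each $t\le T$, add three variables to the device, all mutually independent and independent of $\Xi$. The \emph{mode} $e_t$ is ``ordinary'' with probability $\rho$, and takes each of the values ``noise'', $1,\dots,N$ with probability $p$. The variable $\nu_t$ is uniform on $[0,1]$. The \emph{key} $k_t$ is uniform on $\{-1,1\}$ and acts as a one-time pad.

\paragraph{Step 2: A mechanism with memory} Each agent $j$ has an account $Y_{jt}$, starting at zero. Up to and including a date $\zeta\le T$, period $t$ proceeds as follows, given reports $\hat\theta$.
\begin{enumerate}
\item In ordinary mode, the allocation is drawn from $\alpha^t(\cdot|\hat\theta)$.
\item In noise mode, it is uniform on $A$.
\item In mode $j$, the \emph{score} is $\xi_t=1$ if $\nu_t\le\frac12+\frac18\tau_j^t(\hat\theta_j)$, and $\xi_t=-1$ otherwise. Account $j$ changes by $\Gamma\lambda_t\xi_t$. The \emph{receipt} is $k_t\xi_t$. If it equals $1$, agent $j+1$ is served alone with $a^{j+1}_{j+1}$. Otherwise the allocation is $a_\emptyset$.
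\end{enumerate}
An account \emph{hits} when its absolute value reaches $B/4$. Let $\zeta$ be the first date at which an account hits, or $T$ if none does. At most one account hits at $\zeta$, and $|Y_{jt}|\le B/2$ for $t\le\zeta$ by \eqref{eq:delta}.

Given her report, the expected change in agent $j$'s account is $\rho\lambda_t\tau_j^t(\hat\theta_j)$. Since $\tau_j^t$ has mean zero, the scores of a truthful agent are fair signs, independent of $\Xi$ and the past. If all scores are independent fair signs and accounts run until $T$, Kolmogorov's inequality bounds the probability of any hit by $\gamma$, conditional on any sequence of modes.

In this fair-sign process, consider the accounts other than $i$'s. For $l>t$, let $\beta_{it}(l)$ be the probability that none of them hits before period $l$, given $e_1,\dots,e_t$ and given that none has hit through $t$. Then $1-\gamma\le\beta_{it}(l)\le1$. Let $\bar u_{il}$ be agent $i$'s expected payoff given $\Xi$ when rules 1--3 are applied to truthful reports in period $l$. It satisfies $\bar u_{il}\le b_i(\omega)$ and $|\bar u_{il}-\rho\bar v_i(s_i^l,\omega)|\le2p$. Define
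\[
\Phi_{it}=\sum_{l=t+1}^T\lambda_l\,\beta_{it}(l)\,\E[\bar u_{il}\mid\cS_i^t],\qquad b_{it}=\E[b_i(\omega)\mid\cS_i^t].
\]
Thus $\Phi_{it}$ is what she would expect from the rest of this phase if her own account could not end it. By \eqref{eq:staged} and \eqref{eq:delta}, for $t\ge1$,
\begin{equation}\label{eq:Phi}
-B/4\le-2p-\gamma\le\Phi_{it}\le(\delta^t-\delta^T)\,b_{it}.
\end{equation}

All periods after $\zeta$ are \emph{settlement} periods. Set
\[
R_j=B+Y_{j\zeta}+\Phi_{j\zeta}\one[\text{account $j$ hits at }\zeta],\qquad q_j=\frac{R_j}{\delta^\zeta\,b_{j\zeta}} .
\]
In each settlement period, using a fresh draw, the mechanism serves agent $j$ alone with $a_j^*(\hat\theta_j,\omega)$ with probability $q_j$. With the remaining probability it selects $a_\emptyset$. This is well defined, because $R_j\ge B/4$ and, by \eqref{eq:Phi},
\[
\delta^\zeta\sum_jq_j\le\frac{3NB}{2b}+\delta^\zeta-\delta^T<\delta^\zeta .
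\]

\paragraph{Step 3: Removing the memory} In the repeated mechanism, a message other than quitting consists of a date $t\in\{1,\dots,T+1\}$, a current report, and a list of the sender's reports and allocations in periods $1,\dots,t-1$. If someone quits or the dates differ, the mechanism selects $a_\emptyset$.

Otherwise it replays periods $l=1,\dots,t-1$ in order. When $e_l=j$, it computes the score from the report listed by $j$, checks the resulting receipt against the allocation listed by $j+1$, and then updates the account. The replay stops if an account hits. If a check fails, the mechanism selects $a_\emptyset$. If none fails, it acts as in Step 2 at date $t$, using the replayed scores and the current reports. We call a period \emph{void} if there is a quit, a disagreement on dates, or a failed check.

The \emph{honest} strategy sends, in period $t$, the date $\min\{t,T+1\}$, the true type, and the true list. If all agents are honest, no period is void. Each period $t\le T$ is then ordinary and precedes settlement with probability at least $\rho-\gamma$. Hence the outcome is within $\gamma+(1-\rho)+\delta^T\le4\eta$ of $\vartheta$.

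\paragraph{Step 4: What a deviator can change and learn} Let everyone but $i$ be honest. We define \emph{actual} scores in all periods up to $\zeta$, void or not. If $e_t=j\ne i$, compute $\xi_t$ from $j$'s true type. If $e_t=i$, let $\xi_t=k_t$ if agent $i+1$ receives $a^{i+1}_{i+1}$, and $\xi_t=-k_t$ otherwise. In periods that are not void, this agrees with Step 2. From now on, the accounts and $\zeta$ refer to actual scores.

Any replayed score that passes its check is the actual one. For $e_l\ne i$, this is because it is computed from an honest list. For $e_l=i$, it is because it is checked against an honest list. Thus every period is either void or conducted as in Step 2 with the actual scores.

Say that a \emph{breakdown} occurs at $t\le\zeta$ if period $t$ is void, $e_t=i$, and either $\nu_t\le1/4$ and $k_t=1$, or $\nu_t>3/4$ and $k_t=-1$. Since $|\tau_i^t|\le2$, every report would then have produced the receipt $1$, yet agent $i+1$ received her outside option. So every later period is void. A void period $t\le\zeta$ causes a breakdown with probability $p/4$.

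We now give agent $i$ more information, which can only help her. She sees $s_i^t$ at the start of each period $t\le\zeta$. At its end she sees $e_t$ and whether an account has hit. She also sees $(\nu_t,k_t)$ if $e_t=i$, and $k_t\xi_t$ if $e_t=j\ne i$. Let $\cH_t$ be her information at the end of period $t$. It determines her own account and which of her messages would make the next period void.

Consider her observations through $t\le\zeta$ together with the others' scores. Their transitions depend on $\Xi$ only through $s_i^1,\dots,s_i^t$. In mode $j\ne i$, the score and the receipt are independent fair signs, so her observations depend on the others' scores only through whether an account hits. By sufficiency, given $\cH_t$, the law of $\Xi$ is its law given $\cS_i^t$. Moreover, the others' scores are independent of $\Xi$ and are distributed as fair signs conditioned on the observed hits. In particular, as long as no other account has hit, her probabilities for future hits of those accounts are given by $\beta_{it}$, whatever she does.

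\paragraph{Step 5: Honesty is a best response} For $t\le\zeta$, let $W_t=0$ if a breakdown has occurred, and otherwise let
\[
W_t=B+Y_{it}+\Phi_{it}\one[\text{no other account has hit through }t].
\]
For $t\ge1$ this expression is at least $B/4$. Absent a breakdown, $W_\zeta=R_i$, using $\Phi_{iT}=0$. Given the state and play through $\zeta$, each settlement period yields her at most $q_ib_i(\omega)$ in expectation, and honest play attains this. Her expected discounted payoff after $\zeta$, given $\cH_\zeta$, is therefore at most $W_\zeta$, with equality if she is always honest.

It remains to show that, on the event $t\le\zeta$,
\begin{equation}\label{eq:super}
\E[\lambda_tu_{it}+W_t\mid\cH_{t-1}]\le W_{t-1},
\end{equation}
with equality under honest play. This is trivial after a breakdown. Otherwise, condition also on $s_i^t$, her type $\theta$, and her message. Let $F$ be the conditional expectation of $B+Y_{i,t-1}+\Phi_{it}\one[\text{no other account hits at }t]$. By Step 4, $F$ depends on neither her type nor her message.

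If the period is not void and she reports $\theta'$, the conditional expectation of $\lambda_tu_{it}+W_t$ is
\[
F+\lambda_t\Big(\rho\big[V_i^t(\theta,\theta')+\tau_i^t(\theta')\big]+d(\theta)\Big).
\]
Here $d(\theta)\in[-2p,2p]$ is her expected payoff from the modes that are not ordinary, and it does not depend on her report. By Lemma \ref{lem:rochet}, the expression is largest at $\theta'=\theta$, where it is at least $F-3\lambda_t$.

If the period is void, her current payoff is zero. The expected change in her account is also zero, since her score would be $-k_t$. With probability $p/4$, a breakdown lowers $W_t$ by at least $B/4$. The conditional expectation is thus at most $F-pB/16$, which is at most $F-3\lambda_t$ by \eqref{eq:delta}.

In both cases, the value at $\theta'=\theta$ is an upper bound. Average it over $\theta$ and $s_i^t$. Since $\tau_i^t$ has mean zero, the result is
\[
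B+Y_{i,t-1}+\lambda_t\E[\bar u_{it}\mid\cS_i^{t-1}]+\E\big[\Phi_{it}\one[\text{no other account hits at }t]\,\big|\,\cH_{t-1}\big].
\]
By Step 4 and iterated expectations, the last two terms sum to $\Phi_{i,t-1}$. This proves \eqref{eq:super}. Since $\zeta\le T$, optional stopping shows that no strategy earns more than $W_0$, and that honesty earns exactly $W_0$. The honest profile $\sigma$ is a Nash equilibrium.

\paragraph{Step 6: Sequential equilibrium} Integrate out $\eps$. This leaves a discounted game with perfect recall and finitely many nodes at each date, to which sequential equilibrium applies as in Fudenberg and Levine (1983).

Any private history that an honest agent $j$ can reach when one other agent deviates also has positive probability under $\sigma$. To see this, note that after $T$ she receives only $a_{j\emptyset}$ or $a_j^*(\theta_{jt},\omega)$, where $\omega$ is the true state. Under $\sigma$, in the same state, all $T$ modes are noise with positive probability. In that event, every sequence of $T$ allocations is possible. So is every such continuation, since $0<q_j<1$.

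The remaining argument is standard (Sekiguchi, 1997; Kandori and Matsushima, 1998). Force a uniform tremble of probability $1/n$ at every information set. Fix the intended action to be honest at the information sets reached under $\sigma$. At all other information sets, choose intended mixed actions that are simultaneously optimal, each given behavior everywhere else. They exist by the Kakutani--Fan--Glicksberg theorem, because discounted payoffs are continuous in the product topology. Along a subsequence, strategies and beliefs converge pointwise to a consistent assessment with strategy profile $\sigma^*$.

At information sets not reached under $\sigma$, no one-shot deviation from $\sigma^*$ is profitable, by continuity. For every $i$ and $\sigma_i'$, the profiles $(\sigma_i',\sigma_{-i}^*)$ and $(\sigma_i',\sigma_{-i})$ induce the same law, because the other agents only reach information sets at which $\sigma^*=\sigma$. Hence $\sigma^*$ is a Nash equilibrium with the same outcome as $\sigma$, and it is optimal at all information sets reached with positive probability. For consistent assessments, the absence of profitable one-shot deviations implies sequential rationality (Hendon, Jacobsen, and Sloth, 1996), and discounting extends this to the infinite horizon. Thus $\sigma^*$ is a sequential equilibrium.\qed

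\end{document}
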